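\documentclass[10pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Rn{\mathbb{R}^n}
\def\Z{\mathbb{Z}}
\def\I{\mathbb{I}}
\def\E{\mathbb{E}}
\def\D{\mathcal{D}}
\def\Q{\mathcal{Q}}
\def\M{\mathcal{M}}
\def\Osc{\mathcal{O}}
\def\F{\mathscr{F}}
\def\X{\mathscr{X}}
\def\Y{\mathscr{Y}}
\def\Cc{\mathscr{C}_c^{\infty}}
\def\w{\omega}
\def\x{\mathbf{x}}
\def\bb{\mathbf{b}}
\def\bI{\mathbf{I}}
\def\one{\mathbf{1}}
\def\dd{\mathsf{d}}
\def\hh{\widetilde{h}}
\def\BMO{\operatorname{BMO}}
\def\CMO{\operatorname{CMO}}
\def\CZ{\operatorname{CZ}}
\def\CZO{\operatorname{CZO}}
\def\loc{\operatorname{loc}}
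\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\good{\operatorname{good}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A short proof of the compact bilinear $T1$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Liu, Si, and Yabuta proved that, for a bilinear singular integral, three hypotheses of $T1$ type are equivalent to a compact dyadic representation, to compactness on Lebesgue spaces with multiple weights, and to weighted compactness at either endpoint. We give a short proof of their entire theorem.

The main point is that such an operator is a limit of smooth finite rank operators in the Calder\'on--Zygmund norm. Each compactness assertion then follows from the corresponding classical boundedness theorem. The dyadic representation comes from splitting one molecule into atoms, and all converse implications pass through one local testing condition. We use no Kolmogorov--Riesz criterion, no extrapolation of compactness, and no earlier $T1$ or representation theorem.
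\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of Calder\'on and Zygmund \cite{CZ} reduces many estimates for a singular integral to a single $L^2$ bound, and the $T1$ theorem of David and Journ\'e \cite{DJ} reduces that bound to testing conditions. Multilinear versions of these principles were developed by Coifman and Meyer \cite{CM}, Christ and Journ\'e \cite{CJ}, and Grafakos and Torres \cite{GT}. The appropriate weights were found by Lerner et al.\ \cite{LOPTT}.

The first $T1$ theorem for compactness is due to Villarroya \cite{Vil}. It was followed by endpoint versions \cite{OV, PPV}, weighted versions \cite{HL, SVW}, and simpler formulations \cite{BLOT, MS}. In the multilinear setting, Fragkos, Green, and Wick \cite{FGW} characterized compactness by wavelet testing conditions. Independently, Cao, Liu, Si, and Yabuta \cite{CLSY} proved Theorem \ref{thm:main} below, which includes multiple weights, both endpoints, and a dyadic representation. Building on their results, J.~Li \cite{Li} has lowered the kernel regularity needed for compactness on Lebesgue spaces. As far as we know, \cite{CLSY} contains the only proof of the complete statement.

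That proof is long for three reasons. First, the representation is obtained by sorting triples of cubes into separated, adjacent, and nested families, and the decay of the kernel is tracked through each of them. Second, there are three kinds of target spaces, and each receives its own compactness argument. Third, three extrapolation theorems for compactness are needed to pass between these spaces.

We avoid all three steps. Our guiding observation is that the classical theory bounds an operator, in all the spaces concerned, by one quantity: its norm for one triple of exponents plus its kernel constant. It therefore suffices to approximate the operator once, with respect to this quantity.

\subsection{The main theorem}
A bilinear operator between quasi-normed spaces is \emph{compact} if it maps products of bounded sets to precompact sets. The remaining terminology is recalled below and in Section \ref{sec:pre}. Consider the hypotheses
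\begin{itemize}
\item[(H1)] $T$ is associated with a compact bilinear Calder\'on--Zygmund kernel;
\item[(H2)] $T$ has the weak compactness property;
\item[(H3)] $T(1,1),\ T^{*1}(1,1),\ T^{*2}(1,1)\in\CMO(\Rn)$.
\end{itemize}
We always write $\frac1p=\frac1{p_1}+\frac1{p_2}$ and $w=w_1w_2$.

\begin{theorem}[{\cite[Theorem 1.1]{CLSY}}]\label{thm:main}
Fix $0<\lambda<1/2$, and let $T:L_c^\infty\times L_c^\infty\to L^1_{\loc}$ be associated with a standard bilinear Calder\'on--Zygmund kernel on $\Rn$. The following are equivalent.
\begin{itemize}
\item[\textup{(a)\phantom{$'$}}] \textup{(H1)}, \textup{(H2)}, and \textup{(H3)} hold.
\item[\textup{(b)\phantom{$'$}}] $T$ has a compact bilinear dyadic representation.
\item[\textup{(c)\phantom{$'$}}] $T$ has a compact extension $L^{p_1}\times L^{p_2}\to L^p$ whenever $p_1,p_2\in(1,\infty]$ and $p<\infty$.
\item[\textup{(c)$'$}] $T$ has a compact extension $L^{p_1}(w_1^{p_1})\times L^{p_2}(w_2^{p_2})\to L^p(w^p)$ for all such exponents and all $(w_1,w_2)\in A_{(p_1,p_2)}$.
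\item[\textup{(d)\phantom{$'$}}] $T$ has a compact extension $L^1\times L^1\to L^{\frac12,\infty}$.
\item[\textup{(d)$'$}] $T$ has a compact extension $L^1(w_1)\times L^1(w_2)\to L^{\frac12,\infty}(w^{\frac12})$ for all $(w_1,w_2)\in A_{(1,1)}$.
\item[\textup{(e)\phantom{$'$}}] $T$ has a compact extension $L^\infty\times L^\infty\to\CMO$.
\item[\textup{(e)$'$}] $T$ has a compact extension $L^\infty(w_1^\infty)\times L^\infty(w_2^\infty)\to\CMO_\lambda(w^\infty)$ for all $(w_1,w_2)\in A_{(\infty,\infty)}$.
\end{itemize}
\end{theorem}

From now on $T$ and $\lambda$ are as in the theorem, $K$ is the kernel of $T$, and $\delta$ is its H\"older exponent. We introduce two further conditions, (f) and (g), and prove a single cycle:
\[
\text{(a)}\Longrightarrow\text{(b)}\Longrightarrow\text{(f)}\Longrightarrow(*)\Longrightarrow\text{(g)}\Longrightarrow\text{(a)},
\]
where $(*)$ is any one of (c), (c)$'$, (d), (d)$'$, (e), (e)$'$. The cycle consists of Theorems \ref{thm:rep}, \ref{thm:app}, \ref{thm:cpt}, and \ref{thm:nec}, which we now state.

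\subsection{Compact bilinear dyadic representation}
Let $\F_0$ be the class of bounded nonnegative functions of a cube that vanish as the cube becomes small, large, or distant (see Section \ref{sec:not}). A \emph{compact shift} on a dyadic grid $\D$ is an operator
\[
\mathbf S^{i,j,k}_{\D}(f_1,f_2)=\sum_{Q\in\D}\ \sum_{I\in\D_i(Q),\,J\in\D_j(Q),\,L\in\D_k(Q)}
a_{I,J,L,Q}\,\langle f_1,\hh_I\rangle\langle f_2,\hh_J\rangle\,h_L,
\]
where at least one of the Haar functions $\hh_I,\hh_J$ is cancellative and
\begin{equation}\label{eq:coef}
|a_{I,J,L,Q}|\le \mathbf F(Q)\,|I|^{\frac12}|J|^{\frac12}|L|^{\frac12}|Q|^{-2}
\end{equation}
for some \emph{majorant} $\mathbf F\in\F_0$ with $\mathbf F\le1$. For a sequence $\bb=\{b_I\}_{I\in\D}$, put
\[
\Pi_{\bb}(f_1,f_2):=\sum_{I\in\D}b_I\langle f_1\rangle_I\langle f_2\rangle_I\,h_I,
\qquad
\|\bb\|_{\BMO_\D}^2:=\sup_{Q\in\D}\frac1{|Q|}\sum_{I\subset Q}|b_I|^2 .
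\]

\begin{definition}\label{def:rep}
A \emph{compact bilinear dyadic representation} of $T$ is an identity
\[
\langle T(f_1,f_2),f_0\rangle=C_0\,\E_\w\langle U_\w(f_1,f_2),f_0\rangle,\qquad f_0,f_1,f_2\in L_c^\infty,
\]
in which $C_0>0$ and, for some $\delta'\in(0,1)$,
\[
U_\w=\sum_{k=0}^\infty\sum_{i=0}^k2^{-k\delta'/2}\,\mathbb S^{i,k}_{\D_\w}
+\Pi_{\bb^0_\w}+\Pi^{*1}_{\bb^1_\w}+\Pi^{*2}_{\bb^2_\w}.
\]
Here $\mathbb S^{i,k}_{\D_\w}$ is a sum of a uniformly bounded number of compact shifts $\mathbf S^{i,i,k}_{\D_\w}$, $\mathbf S^{i,i+1,k}_{\D_\w}$ and their transposes. The majorants may depend on $i,k$ but not on $\w$. Each of the three sequences $\bb_\w=\{b_I\}_{I\in\D_\w}$ satisfies
\begin{equation}\label{eq:bw}
\sup_\w\|\bb_\w\|_{\BMO_{\D_\w}}\le1,\qquad
\lim_{N\to\infty}\sup_\w\big\|\{b_I\one_{I\notin\Q(N)}\}\big\|_{\BMO_{\D_\w}}=0 .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:rep}
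Condition \textup{(a)} implies \textup{(b)}. Only shifts of type $(i,i,k)$ are needed, and they have a common majorant.
\end{theorem}

The idea is to freeze one argument of the trilinear form of $T$ at a Haar function $h_L$ and to average the other two at the scale of $L$. What remains is a molecule on $\R^{2n}$. Its integral gives the paraproduct, and its atoms on the dyadic ancestors of $L\times L$ give the shifts.

\subsection{Approximation in the Calder\'on--Zygmund norm}
For a bilinear operator $S$, let $\|S\|$ denote its norm from $L^3\times L^3$ to $L^{3/2}$. If $S$ has a standard kernel $K_S$ with exponent $\delta$, put
\[
\|S\|_{\CZO(\delta)}:=\|S\|+\|K_S\|_{\CZ(\delta)} .
\]
We call $S$ \emph{elementary} if it is a finite sum of operators $(f_1,f_2)\mapsto\langle f_1,\varphi_1\rangle\langle f_2,\varphi_2\rangle\varphi_0$ with $\varphi_j\in\Cc(\Rn)$.

\begin{theorem}\label{thm:app}
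Condition \textup{(b)} implies
\begin{itemize}
\item[\textup{(f)}] there are elementary operators $T_N$ with $\|T-T_N\|_{\CZO(\delta/2)}\to0$.
\end{itemize}
\end{theorem}

We only have to arrange that $\|T-T_N\|\to0$ while the kernel constants stay bounded. The kernels then converge automatically, with half the H\"older exponent.

\subsection{Weighted and endpoint compactness}
All six compactness statements follow from (f) by the same argument. It also constructs the extension of $T$ when $p_i=\infty$, where $L_c^\infty$ is not dense.

\begin{theorem}\label{thm:cpt}
Condition \textup{(f)} implies \textup{(c)}, \textup{(c)$'$}, \textup{(d)}, \textup{(d)$'$}, \textup{(e)}, and \textup{(e)$'$}.
\end{theorem}

\subsection{Necessary hypotheses}
For a cube $Q$, define
\[
\nu_T(Q):=\sup\big\{|Q|^{-1}|\langle T(f_1,f_2),f_0\rangle|:\ |f_0|,|f_1|,|f_2|\le\one_Q\big\}.
\]
This quantity is the same for $T$ and its transposes, so no duality theory for compact bilinear operators will be required.

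\begin{theorem}\label{thm:nec}
Each of \textup{(c)}, \textup{(c)$'$}, \textup{(d)}, \textup{(d)$'$}, \textup{(e)}, \textup{(e)$'$} implies
\begin{itemize}
\item[\textup{(g)}] $\nu_T\in\F_0$.
\end{itemize}
In turn, \textup{(g)} implies \textup{(a)}.
\end{theorem}

\subsection{Structure of the paper}
Section \ref{sec:pre} contains the definitions and four elementary lemmas. It also states the two results that we quote beyond textbook inequalities: the description of $\BMO$ and $\CMO$ by oscillations (Theorem \ref{thm:bmo}) and the weighted boundedness of bilinear Calder\'on--Zygmund operators (Theorem \ref{thm:bdd}). Both are used in \cite{CLSY} as well. Theorems \ref{thm:rep}, \ref{thm:app}, \ref{thm:cpt}, and \ref{thm:nec} are proved in Sections \ref{sec:rep}, \ref{sec:app}, \ref{sec:cpt}, and \ref{sec:nec}, respectively. No result of \cite{CLSY} is used.

\medskip
\noindent{\bf Remark.}
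Several ideas below are borrowed. Random grids and good cubes come from \cite{NTV}, and the insertion of goodness by independence from \cite{Hyt, LMOV}. Telescoping to a single scale goes back to \cite{BCR, Fig}. It was used for representation theorems in \cite{GH, AMV}, and in the compact case in \cite{Li}. Those papers produce modified shifts, which \cite{AMV, Li} then split into ordinary ones. We reach ordinary shifts directly, by the classical decomposition of a molecule into atoms \cite{CW}. Trading part of the off-diagonal decay for a vanishing factor is done in \cite{FGW}.

Condition (g) is a variant of the $L^2$ testing conditions in \cite{BLOT, FGW, Li}, and we derive (H3) from it as in \cite{FGW}. The kernel is recovered by testing on small bumps in \cite{Vil, CLSY}. The closest relatives of Theorem \ref{thm:app} known to us concern linear operators: the sparse bounds with small constant in \cite{SVW}, and the use in \cite{SW} of finite rank projections with bounded Calder\'on--Zygmund norms, together with interpolation, at the Hardy space endpoint. We have not found condition (f) itself in the literature.

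\section{Preliminaries}\label{sec:pre}

\subsection{Notation}\label{sec:not}
\begin{itemize}
\item We use the $\ell^\infty$ norm in every dimension, and $\langle f,g\rangle:=\int fg$. The space $L_c^\infty$ consists of the bounded functions with compact support.
\item Cubes are half-open, with sides parallel to the axes. A cube $Q$ has center $c_Q$, sidelength $\ell(Q)$, and concentric dilates $AQ$. We put $\I:=[-\frac12,\frac12)^n$ and $\langle f\rangle_Q:=|Q|^{-1}\int_Qf$.
\item $\Q(N)$ is the set of cubes with $2^{-N}\le\ell(Q)\le2^N$ and $\dist(Q,2^N\I)\le N2^N$.
\item $Q\to\infty$ means that $Q$ leaves every $\Q(N)$; equivalently, $(c_Q,\ell(Q))$ leaves every compact subset of $\Rn\times(0,\infty)$. Any cube of fixed size and position relative to $Q$ then also tends to $\infty$.
\item $\F_0$ is the class of bounded nonnegative functions of $Q$ that tend to $0$ as $Q\to\infty$. A function defined only on dyadic cubes is extended by zero.
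\item $\|f\|_{L^p(w^p)}:=\|fw\|_{L^p}$ for $0<p\le\infty$, and $L^{\frac12,\infty}(w^{\frac12})$ is the weak Lebesgue space of the measure $w^{\frac12}dx$.
\item $M$ is the Hardy--Littlewood maximal operator, and $\M(f_1,f_2)(x):=\sup_{Q\ni x}\langle|f_1|\rangle_Q\langle|f_2|\rangle_Q$.
\item Implicit constants may depend on $n$, $\delta$, $\lambda$, the exponents, the weights, and the fixed operator $T$. They never depend on an operator called $S$.
\end{itemize}

\subsection{Bilinear Calder\'on--Zygmund operators}
For $\x=(x_0,x_1,x_2)\in\R^{3n}$, let $\dd(\x):=\max_{i,j}|x_i-x_j|$ and $\Delta:=\{\dd=0\}$. We call $\x'$ a \emph{neighbor} of $\x$ if it arises by moving one of the three points by at most $\frac12\max\{|x_0-x_1|,|x_0-x_2|\}$. In that case $|\dd(\x')-\dd(\x)|\le\dd(\x)/2$. Let $\F$ be the class of bounded nonnegative functions on $\R^{3n}\setminus\Delta$ that tend to $0$ as $\x$ leaves every compact subset of $\R^{3n}\setminus\Delta$.

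\begin{definition}\label{def:ker}
Suppose that $0<\delta\le1$ and that, for all $\x\notin\Delta$ and all neighbors $\x'$ of $\x$,
\[
|K(\x)|\le\frac{F(\x)}{\dd(\x)^{2n}},\qquad
|K(\x)-K(\x')|\le F(\x)\frac{|\x-\x'|^\delta}{\dd(\x)^{2n+\delta}} .
\]
Then $K$ is a \emph{standard} bilinear Calder\'on--Zygmund kernel if $F$ is constant, and a \emph{compact} one if $F\in\F$.
\end{definition}

In \cite{CLSY}, $\dd$ is replaced by the comparable quantity $s:=|x_0-x_1|+|x_0-x_2|$, and $F$ has the form $F_1(s)F_2(s)F_3(\sigma)$. Here $\sigma:=|x_0+x_1|+|x_0+x_2|$, and the $F_j$ are bounded with $F_1(0+)=F_2(\infty)=F_3(\infty)=0$. This defines the same kernels. Indeed, such a product lies in $\F$, and any $F\in\F$ is dominated by the product built from
\[
F_1(t):=\sup_{s\le t}F^{1/3},\qquad F_2(t):=\sup_{s\ge t}F^{1/3},\qquad F_3(t):=\sup_{\sigma\ge t}F^{1/3}.
\]
As in \cite{CLSY}, the exponent in (H1) may be smaller than the given exponent $\delta$ of $K$.

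We use the standard estimates in the equivalent symmetric form
\begin{equation}\label{eq:std}
|K(\x)|\le\frac{B}{\dd(\x)^{2n}},\qquad
|K(\x)-K(\x')|\le\frac{B\,|\x-\x'|^\delta}{\dd(\x)^{2n+\delta}}
\quad\text{if }0<\dd(\x)\le\dd(\x').
\end{equation}
To obtain it, move one point at a time if $|\x-\x'|\le\dd(\x)/10$, and use the size bound otherwise. The least $B$ is denoted by $\|K\|_{\CZ(\delta)}$.

\begin{definition}\label{def:op}
As in \cite{CLSY}, $T$ is \emph{associated with} $K$ if it has transposes $T^{*1},T^{*2}:L_c^\infty\times L_c^\infty\to L^1_{\loc}$, that is,
\[
\Lambda(f_0,f_1,f_2):=\langle T(f_1,f_2),f_0\rangle=\langle T^{*1}(f_0,f_2),f_1\rangle=\langle T^{*2}(f_1,f_0),f_2\rangle,
\]
and $\Lambda(f_0,f_1,f_2)=\langle K,f_0\otimes f_1\otimes f_2\rangle$ whenever $\bigcap_j\supp f_j=\varnothing$.

We say that $T$ has the \emph{weak compactness property} if, for some $F\in\F_0$, we have $|\Lambda(\one_Q,\one_Q,\one_Q)|\le F(Q)|Q|$ for all cubes $Q$ of all dyadic grids. If this holds with a constant $F$, then $T$ is \emph{weakly bounded}. For $h\in L_c^\infty$ with mean zero,
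\[
\langle T(1,1),h\rangle:=\lim_{R\to\infty}\Lambda(h,\one_{R\I},\one_{R\I}).
\]
\end{definition}

Since $T$ and its transposes take values in $L^1_{\loc}$, the form $\Lambda$ is continuous in each argument under bounded a.e.\ convergence of functions supported in a fixed cube. We refer to this as \emph{separate continuity}. By the uniform boundedness principle, also
\begin{equation}\label{eq:nufin}
\nu_T(Q)<\infty\quad\text{for every cube }Q .
\end{equation}

\subsection{Dyadic grids and Haar functions}
Let $\D_0$ be the standard dyadic grid. For $\w\in(\{0,1\}^n)^{\Z}$, the grid $\D_\w$ consists of the cubes $Q+\w:=Q+\sum_{2^{-j}<\ell(Q)}2^{-j}\w_j$ with $Q\in\D_0$. The expectation $\E_\w$ refers to independent, uniformly distributed $\w_j$. In a grid $\D=\D_\w$, the set $\D_k(Q)$ consists of the descendants of $Q$ of generation $k$, and $Q^{(k)}$ is the ancestor of generation $k$.

Define $\gamma\in(0,1)$ by
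\begin{equation}\label{eq:gamma}
(1-\gamma)(2n+\delta/2)=2n+\delta/4 .
\end{equation}
A cube $L\in\D$ is \emph{good} if $\dist(L,\Rn\setminus L^{(k)})\ge2^{k(1-\gamma)}\ell(L)$ for all $k\ge r$. The position of $L+\w$ inside its $k$th ancestor is uniformly distributed, so the $k$th condition fails with probability at most $4n2^{-k\gamma}$. We fix $r$ so large that the probability $\pi_{\good}$ that $L+\w$ is good is positive. This probability does not depend on $L\in\D_0$.

We write $h_I$ for any of the $2^n-1$ cancellative $L^2$-normalized Haar functions of $I$, and $\hh_I$ for either such a function or $|I|^{-1/2}\one_I$. Sums over these finitely many choices are suppressed, as usual. For $t\in2^{\Z}$, put
\[
E_tf:=\sum_{I\in\D:\,\ell(I)=t}\langle f\rangle_I\one_I,\qquad
D_tf:=E_{t/2}f-E_tf=\sum_{L\in\D:\,\ell(L)=t}\langle f,h_L\rangle h_L .
\]

\subsection{BMO and CMO spaces}
For $0<s<\infty$, let $\Osc_s(f;Q):=\inf_c\langle|f-c|^s\rangle_Q^{1/s}$. Thus $\|f\|_{\BMO}\simeq\sup_Q\Osc_1(f;Q)$, and $\CMO$ is the closure of $\Cc$ in $\BMO$. All spaces of this kind are taken modulo constants.

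\begin{theorem}[John--Nirenberg, Str\"omberg \cite{Str}; Uchiyama \cite{Uch}]\label{thm:bmo}
For each $0<s<\infty$ we have $\sup_Q\Osc_s(f;Q)\simeq_s\|f\|_{\BMO}$. Moreover, $f\in\CMO$ if and only if $\Osc_1(f;\cdot)\in\F_0$.
\end{theorem}

Let $M^\#_\lambda f(x):=\sup_{Q\ni x}\Osc_\lambda(f;Q)$, and let $M^\#_{\lambda,N}f$ be the same supremum restricted to $Q\notin\Q(N)$. The space $\BMO_\lambda(w^\infty)$ consists of those $f\in L^\lambda_{\loc}$ with $\|f\|_{\BMO_\lambda(w^\infty)}:=\|wM^\#_\lambda f\|_{L^\infty}<\infty$. Its subspace $\CMO_\lambda(w^\infty)$ is defined by $\|wM^\#_{\lambda,N}f\|_{L^\infty}\to0$.

The weight $w$ in these spaces will be locally bounded. Put $W(Q):=\esssup_Qw$. At a Lebesgue point $x$ of $w$ we have $w(x)\le W(Q)$ for all $Q\ni x$. Hence
\begin{equation}\label{eq:W}
\begin{gathered}
\|f\|_{\BMO_\lambda(w^\infty)}=\sup_QW(Q)\,\Osc_\lambda(f;Q),\\
f\in\CMO_\lambda(w^\infty)\iff W(\cdot)\,\Osc_\lambda(f;\cdot)\in\F_0 .
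\end{gathered}
\end{equation}

\subsection{Muckenhoupt weights}
A pair of a.e.\ positive and finite functions belongs to $A_{(p_1,p_2)}$ if
\[
\sup_Q|Q|^{-2}\,\|w\one_Q\|_{L^p}\,\|w_1^{-1}\one_Q\|_{L^{p_1'}}\,\|w_2^{-1}\one_Q\|_{L^{p_2'}}<\infty .
\]
In particular, $w\in L^p_{\loc}$ and $w_i^{-1}\in L^{p_i'}_{\loc}$. We call $(\X_1,\X_2,\Y)$ an \emph{admissible triple} if $\X_i=L^{p_i}(w_i^{p_i})$ with $(w_1,w_2)\in A_{(p_1,p_2)}$ and
\[
\Y=\begin{cases}
L^p(w^p),& p_1,p_2\in(1,\infty],\ p<\infty,\\
L^{\frac12,\infty}(w^{\frac12}),& p_1=p_2=1,\\
\BMO_\lambda(w^\infty),& p_1=p_2=\infty .
\end{cases}
\]

\begin{theorem}[\cite{GT, LOPTT, LMMOV, Nie}]\label{thm:bdd}
For every admissible triple and every $\alpha\in(0,1]$ there is a constant $C$ such that, for all $S$ with $\|S\|_{\CZO(\alpha)}<\infty$,
\begin{equation}\label{eq:bdd}
\|S(f_1,f_2)\|_{\Y}\le C\|S\|_{\CZO(\alpha)}\|f_1\|_{\X_1}\|f_2\|_{\X_2},\qquad f_i\in L_c^\infty\cap\X_i .
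\end{equation}
\end{theorem}

Since the dependence on $S$ matters, we say where it comes from. By \cite[Theorem 1]{GT}, the norm of $S:L^1\times L^1\to L^{\frac12,\infty}$ is at most $C\|S\|_{\CZO(\alpha)}$. The pointwise estimate \cite[Theorem 3.2]{LOPTT} uses only this bound and the kernel estimates, so it reads
\begin{equation}\label{eq:sharp}
M_\lambda^\#\big(S(f_1,f_2)\big)\le C\|S\|_{\CZO(\alpha)}\,\M(f_1,f_2).
\end{equation}
For finite $p_1,p_2$, inequality \eqref{eq:bdd} is \cite[Corollary 3.9]{LOPTT}, whose constant depends on $S$ only through \eqref{eq:sharp}. The case of one infinite exponent follows by extrapolation of boundedness \cite{LMMOV, Nie}. If both are infinite, \eqref{eq:bdd} follows from \eqref{eq:sharp}, because the definition of $A_{(\infty,\infty)}$ gives $w\M(f_1,f_2)\le C\|f_1\|_{\X_1}\|f_2\|_{\X_2}$ at the Lebesgue points of $w$.

\subsection{Technical lemmas}

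\begin{lemma}\label{lem:tail}
Let $Q$ be a cube, $A\ge3$, and $f_1,f_2\in L_c^\infty$ with $|f_i|\le1$. Then
\[
\inf_c\big\|T(f_1,f_2)-T(f_1\one_{AQ},f_2\one_{AQ})-c\big\|_{L^\infty(Q)}\lesssim A^{-\delta}.
\]
Moreover, $T(1,1)$ is given by a locally integrable function, and the estimate also holds for $f_1=f_2=1$.
\end{lemma}

\begin{proof}
For a.e.\ $x\in Q$, the difference of the first two terms is the integral of $K(x,y_1,y_2)f_1(y_1)f_2(y_2)$ over the complement of $AQ\times AQ$. Let $c$ be the value of this integral at $x=c_Q$. By \eqref{eq:std}, the error is at most a multiple of
\[
\int_{z\in\R^{2n}:\,|z|\ge A\ell(Q)/2}\ell(Q)^\delta|z|^{-2n-\delta}\,dz\simeq A^{-\delta}.
\]
Since $A$ is arbitrary, it follows that $T(\one_{R\I},\one_{R\I})$ is Cauchy modulo constants in $L^1(Q)$ as $R\to\infty$, for every $Q$. This gives the second assertion.
\end{proof}

The next lemma shows that $\nu_S$ controls the kernel of $S$.

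\begin{lemma}\label{lem:ker}
Let $S$ be associated with a kernel $K_S$ with $\|K_S\|_{\CZ(\delta)}\le B$. Put $\kappa(\x):=\dd(\x)^{2n}|K_S(\x)|$, and let $Q_\x$ be the cube with center $x_0$ and sidelength $3\dd(\x)$. If $0<\theta\le1/2$ and $0<\dd(\x)\le\dd(\x')$, then
\begin{align}
\label{eq:ker1}
\kappa(\x)&\lesssim\theta^{-3n}\nu_S(Q_\x)+\theta^\delta B,\\
\label{eq:ker2}
|K_S(\x)-K_S(\x')|&\le B^{\frac12}\big(\kappa(\x)+\kappa(\x')\big)^{\frac12}\frac{|\x-\x'|^{\delta/2}}{\dd(\x)^{2n+\delta/2}} .
\end{align}
\end{lemma}

\begin{proof}
Let $I_j\subset Q_\x$ be the cube with center $x_j$ and sidelength $\theta\dd(\x)$. Two of these cubes have disjoint closures. Hence the average of $K_S$ over $I_0\times I_1\times I_2$ equals $(\theta\dd(\x))^{-3n}\langle S(\one_{I_1},\one_{I_2}),\one_{I_0}\rangle$. By \eqref{eq:std}, this average differs from $K_S(\x)$ by at most $CB\theta^\delta\dd(\x)^{-2n}$, which proves \eqref{eq:ker1}. Estimate \eqref{eq:ker2} is the geometric mean of \eqref{eq:std} and the trivial bound $(\kappa(\x)+\kappa(\x'))\dd(\x)^{-2n}$.
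\end{proof}

Fix a grid $\D$ and $t\in2^{\Z}$. A \emph{cell} is a product $\bI=I_0\times I_1\times I_2$ of three cubes of $\D$ of sidelength $t$. Define $K_t$ on $\R^{3n}$ by $K_t:=t^{-3n}\Lambda(\one_{I_0},\one_{I_1},\one_{I_2})$ on $\bI$. Then
\begin{equation}\label{eq:Kt}
\Lambda(E_tf_0,E_tf_1,E_tf_2)=\langle K_t,f_0\otimes f_1\otimes f_2\rangle,\qquad f_j\in L_c^\infty .
\end{equation}
The following lemma is the only place where we estimate matrix coefficients of $T$.

\begin{lemma}\label{lem:Kt}
Let $T$ be weakly bounded. If $\dd(\x)\le\dd(\x')$, then
\begin{equation}\label{eq:Ktest}
|K_t(\x)|\lesssim\frac1{(t+\dd(\x))^{2n}},\qquad
|K_t(\x)-K_t(\x')|\lesssim\frac{(t+|\x-\x'|)^\delta}{(t+\dd(\x))^{2n+\delta}} .
\end{equation}
If \textup{(H2)} and the size estimate in \textup{(H1)} hold, then the function
\[
\beta(I):=\sup\big\{|I|^2|K_{\ell(I)}(\x)|:x_0\in I\big\}
\]
belongs to $\F_0$.
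\end{lemma}

\begin{proof}
Let $\bI$ be a cell with $I_a\ne I_b$ for some $a,b$. Integrating first in the remaining variable, we get
\[
\int_{\bI}\frac{d\x}{\dd(\x)^{2n}}\lesssim\int_{I_a}\int_{I_b}\frac{dy\,dx}{|x-y|^n}
\lesssim\int_{I_a}\Big(1+\log\frac{t}{\dist(x,\partial I_a)}\Big)dx\lesssim t^n .
\]
Replace $I_a$ by $\theta I_a$ and let $\theta\uparrow1$. Separate continuity shows that $K_t=\langle K\rangle_{\bI}$ on $\bI$. With weak boundedness on the other cells, we obtain $|K_t|\lesssim t^{-2n}$ everywhere. This gives \eqref{eq:Ktest} if $\dd(\x)\le4t$. If $\dd(\x)>4t$, then $\dd\ge\dd(\x)/2$ on the cells containing $\x$ and $\x'$, and we average \eqref{eq:std}.

For $t=\ell(I)$ and $m=(m_1,m_2)\in\Z^{2n}$, put $\beta_m(I):=|I|^{-1}|\Lambda(\one_I,\one_{I+tm_1},\one_{I+tm_2})|$. Then $\beta=\sup_m\beta_m$, and $\beta_m\lesssim(1+|m|)^{-2n}$ by \eqref{eq:Ktest}. So it suffices to show that each $\beta_m$ lies in $\F_0$. For $m=0$ this is (H2). For $m\ne0$, with $F\in\F$ from (H1),
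\[
\beta_m(I)\le\int_{\I\times(\I+m_1)\times(\I+m_2)}F\big((c_I,c_I,c_I)+t\mathbf u\big)\frac{d\mathbf u}{\dd(\mathbf u)^{2n}} .
\]
As $I\to\infty$, the integrand tends to $0$ at each $\mathbf u\notin\Delta$, and dominated convergence applies.
\end{proof}

We also need the usual bounds for the model operators; compare \cite{LMOV}.

\begin{lemma}\label{lem:model}
We have $\|\mathbf S_\D^{i,j,k}\|\lesssim\sup_Q\mathbf F(Q)$ and $\|\Pi_\bb\|\lesssim\|\bb\|_{\BMO_\D}$, uniformly in $i,j,k$, and $\D$. The same bounds hold for the transposes, and for the trilinear forms with absolute values inside the sums.
\end{lemma}

\begin{proof}
Suppose that $\hh_I$ is cancellative; the other case is symmetric. Put
\[
u_Q^if:=\sum_{I\in\D_i(Q)}|\langle f,h_I\rangle|\,|I|^{-\frac12}\one_I .
\]
Then $(\sum_Q(u^i_Qf)^2)^{1/2}$ is the dyadic square function $S_\D f$, which is bounded on $L^3$. By \eqref{eq:coef}, the form of the shift is at most $\sup\mathbf F$ times
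\[
\sum_Q|Q|\langle u_Q^kf_0\rangle_Q\langle u_Q^if_1\rangle_Q\langle|f_2|\rangle_Q
\le\int\Big(\sum_Q(Mu_Q^kf_0)^2\Big)^{\frac12}\Big(\sum_Q(Mu_Q^if_1)^2\Big)^{\frac12}Mf_2 .
\]
Now use H\"older's inequality and the boundedness of $M$ on $L^3(\ell^2)$ \cite{FS}. For the paraproduct, dyadic $H^1$--$\BMO$ duality gives
\[
\sum_I\big|b_I\langle f_0,h_I\rangle\langle f_1\rangle_I\langle f_2\rangle_I\big|
\lesssim\|\bb\|_{\BMO_\D}\int S_\D f_0\,Mf_1\,Mf_2 .
\]
Finally, $\|\cdot\|$ is the norm of a form on $L^3\times L^3\times L^3$, so it is invariant under transposition.
\end{proof}

\section{Compact bilinear dyadic representation}\label{sec:rep}

In this section we assume (a) and prove Theorem \ref{thm:rep}. From (H1) we use only the size estimate, so everything below applies equally to $T^{*1}$ and $T^{*2}$.

\subsection{Initial reductions}
Let $f_0,f_1,f_2$ be continuous with compact support. As $t\to0$, we have $E_tf_j\to f_j$ uniformly, so \eqref{eq:Kt} tends to $\Lambda(f_0,f_1,f_2)$ by \eqref{eq:nufin}. As $t\to\infty$, it is $O(t^{-2n})$ by \eqref{eq:Ktest}. Both limits are uniform in the grid. Telescoping over $t\in2^{\Z}$ gives
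\begin{equation}\label{eq:tele}
\begin{split}
\Lambda(f_0,f_1,f_2)=\lim_{m\to\infty}\E_\w\sum_{2^{-m}<t\le2^m}\big[&\Lambda(D_tf_0,E_{t/2}f_1,E_{t/2}f_2)\\
&+\Lambda(E_tf_0,D_tf_1,E_{t/2}f_2)\\
&+\Lambda(E_tf_0,E_tf_1,D_tf_2)\big].
\end{split}
\end{equation}
After a transposition, each of the three terms has the form
\[
\Lambda(D_tf_0,E_{s_1}f_1,E_{s_2}f_2)=\sum_{\ell(L)=t}\Lambda(h_L,E_{s_1}f_1,E_{s_2}f_2)\langle f_0,h_L\rangle,
\]
with $s_1,s_2\in\{t,t/2\}$. Write $L=L_0+\w$ with $L_0\in\D_0$. The summand depends only on the $\w_j$ with $2^{-j}<t$, and the goodness of $L$ depends only on the remaining $\w_j$. By independence,
\begin{equation}\label{eq:good}
\E_\w\Lambda(D_tf_0,E_{s_1}f_1,E_{s_2}f_2)
=\frac1{\pi_{\good}}\E_\w\sum_{\substack{\ell(L)=t\\ L\text{ good}}}\Lambda(h_L,E_{s_1}f_1,E_{s_2}f_2)\langle f_0,h_L\rangle .
\end{equation}

\subsection{Molecules and atoms}
Fix $L\in\D$ with $\ell(L)=t$, and fix $s_1,s_2\in\{t,t/2\}$. For $y\in\R^{2n}$, put $\rho(y):=1+|y-(c_L,c_L)|/t$. By a \emph{step function} we mean a function on $\R^{2n}$ that is constant on every product of two cubes of $\D$ of sidelength $t/2$.

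\begin{lemma}\label{lem:mol}
There is a step function $G_L$ with $\Lambda(h_L,E_{s_1}f_1,E_{s_2}f_2)=\langle G_L,f_1\otimes f_2\rangle$ for all $f_1,f_2\in L_c^\infty$, and
\begin{equation}\label{eq:mol}
|G_L|\le\varepsilon(L)\,|L|^{-\frac32}\rho^{-2n-\frac\delta2},\qquad\int G_L=\langle T(1,1),h_L\rangle .
\end{equation}
Here $\varepsilon\in\F_0$ does not depend on the grid.
\end{lemma}

\begin{proof}
If $s_1=s_2=t/2$, then by \eqref{eq:Kt} we may take $G_L(y):=\int K_{t/2}(x,y)h_L(x)\,dx$. Note that $t+\dd(x,y)\simeq t\rho(y)$ for $x\in L$. Lemma \ref{lem:Kt} and $\int h_L=0$ therefore give
\[
|G_L|\lesssim|L|^{-\frac32}\min\Big\{\max_{I\in\D_1(L)}\beta(I),\ \rho^{-2n-\delta}\Big\}.
\]
A weighted geometric mean yields the bound in \eqref{eq:mol}, with
\[
\varepsilon(L):=C\max_{I\in\D_1(L)}\beta(I)^{\frac{\delta}{4n+2\delta}} .
\]
If $s_i=t$, apply $E_t$ to this function in the variable $y_i$. That changes only the constant, since $\rho$ varies by at most a factor $2$ on a cube of sidelength $t$. To compute $\int G_L$, take $f_1=f_2=\one_{AL}$ with odd integers $A\to\infty$ and use Lemma \ref{lem:tail}.
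\end{proof}

\begin{lemma}\label{lem:atom}
Let $L$ be good and put $R_k:=L^{(k)}\times L^{(k)}$. Then, in $L^1(\R^{2n})$,
\[
G_L=\langle T(1,1),h_L\rangle\frac{\one_{L\times L}}{|L|^2}+\sum_{k=0}^\infty g_{L,k},
\]
where $g_{L,k}$ is a step function with mean zero that vanishes off $R_k$, and
\begin{equation}\label{eq:atom}
\|g_{L,k}\|_{L^\infty}\lesssim2^{-k\delta/4}\,\varepsilon(L)\,|L|^{\frac12}\,|L^{(k)}|^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu_k:=2^{-k\delta/4}\varepsilon(L)|L|^{\frac12}$. By goodness, the $R_k$ exhaust $\R^{2n}$, and $\rho\ge2^{-r}2^{k(1-\gamma)}$ off $R_k$ for all $k\ge0$. Thus \eqref{eq:mol} and \eqref{eq:gamma} give $|G_L|\lesssim\mu_k/|R_k|$ off $R_k$. Summing over the sets $R_{j+1}\setminus R_j$ with $j\ge k$, we see that $\tau_k:=\int_{R_k^c}G_L$ satisfies $|\tau_k|\lesssim\mu_k$. Define
\[
H_{-1}:=\frac{\one_{R_0}}{|R_0|}\int G_L,\qquad
H_k:=\Big(G_L+\frac{\tau_k}{|R_k|}\Big)\one_{R_k},\qquad
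g_{L,k}:=H_k-H_{k-1}.
\]
All the $H_k$ have the same integral, and $H_k\to G_L$ in $L^1$. For $k\ge1$,
\[
|g_{L,k}|\le|G_L|\one_{R_{k-1}^c}+\frac{|\tau_k|}{|R_k|}+\frac{|\tau_{k-1}|}{|R_{k-1}|}\lesssim\frac{\mu_k}{|R_k|}.
\]
The same bound holds for $g_{L,0}=(G_L-\langle G_L\rangle_{R_0})\one_{R_0}$ by \eqref{eq:mol}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rep}}
If $\ell(I)=\ell(J)$, the cancellative Haar functions of the cube $I\times J\subset\R^{2n}$ are exactly the products $\hh_I\otimes\hh_J$ with at least one cancellative factor. The Haar expansion of $g_{L,k}$ involves only the generations $0,\dots,k$ of $R_k$. Hence, for good $L$,
\begin{equation}\label{eq:exp}
\begin{split}
\Lambda(h_L,&\,E_{s_1}f_1,E_{s_2}f_2)=\langle T(1,1),h_L\rangle\langle f_1\rangle_L\langle f_2\rangle_L\\
&+\sum_{k=0}^\infty\sum_{i=0}^k\sum_{I,J\in\D_i(L^{(k)})}\langle g_{L,k},\hh_I\otimes\hh_J\rangle\langle f_1,\hh_I\rangle\langle f_2,\hh_J\rangle .
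\end{split}
\end{equation}
Let $\delta':=\delta/4$. For good $L$ and $Q=L^{(k)}$, set
\[
b_L:=\frac{\langle T(1,1),h_L\rangle}{C_0\pi_{\good}},\qquad
a_{I,J,L,Q}:=\frac{2^{k\delta'/2}}{C_0\pi_{\good}}\langle g_{L,k},\hh_I\otimes\hh_J\rangle ,
\]
and let these numbers be zero for all other $L$. By \eqref{eq:atom}, the bound \eqref{eq:coef} holds with
\[
\mathbf F(Q):=\frac C{C_0}\,\sup_{k\ge0}\ 2^{-k\delta/8}\max_{L\in\D_k(Q)}\varepsilon(L).
\]
Each term of this supremum lies in $\F_0$, and the terms tend to zero uniformly as $k\to\infty$. So $\mathbf F\in\F_0$, and $\mathbf F\le1$ if $C_0$ is large.

Next we check \eqref{eq:bw}. Bessel's inequality and Theorem \ref{thm:bmo} give $\|\{\langle b,h_I\rangle\}\|_{\BMO_\D}\lesssim\|b\|_{\BMO}$. This yields the first condition for large $C_0$. By (H3), it also reduces the second condition to the sequences $\{\langle b,h_I\rangle\}$ with $b\in\Cc$. For such $b$,
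\[
|\langle b,h_I\rangle|^2\le C_b|I|\min\{\ell(I),\ell(I)^{-1}\}^2 .
\]
If $N$ is large, a cube $I\notin\Q(N)$ that meets $\supp b$ has $\ell(I)\notin[2^{-N},2^N]$. Summing over these scales bounds the norm in \eqref{eq:bw} by $C_b'2^{-N}$, uniformly in the grid.

Now insert \eqref{eq:exp} into \eqref{eq:good}, and do the same for the two transposed terms in \eqref{eq:tele}. The $m$th sum in \eqref{eq:tele} becomes $C_0\E_\w\langle U_\w(f_1,f_2),f_0\rangle$, restricted to the cubes $L$ with $2^{-m}<\ell(L)\le2^m$. By Lemma \ref{lem:model}, the unrestricted series converges absolutely, with a bound $C\prod_j\|f_j\|_{L^3}$ that is uniform in $\w$. Dominated convergence removes the restriction and proves the representation for continuous $f_j$.

Finally, we pass to $f_j\in L_c^\infty$ by mollifying one argument at a time. The left side converges by separate continuity, and the right side by the $L^3$ bound. \qed

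\section{Approximation in the Calder\'on--Zygmund norm}\label{sec:app}

We assume (b) and prove Theorem \ref{thm:app}. By Lemma \ref{lem:model}, $\|T\|<\infty$. In particular, $T$ is weakly bounded and \eqref{eq:Ktest} is available.

\subsection{The approximating operators}
Fix $\phi,\chi\in\Cc$ with values in $[0,1]$ and supports in $2\I$, such that $\sum_{m\in\Z^n}\phi(\cdot-m)=1$ and $\chi=1$ on $\I$. Given $N$, let $t:=2^{-N}$ and $\chi_N(x):=\chi(2^{-N}x)$. For $I\in\D_0$ with $\ell(I)=t$, let $\phi_I(x):=\phi((x-c_I)/t)$. Summing over these cubes, define
\[
P_Nf:=\sum_I\frac{\langle f,\chi_N\phi_I\rangle}{|I|}\one_I,\qquad
P_N^*g=\chi_N\sum_I\langle g\rangle_I\,\phi_I .
\]
Since $\sum_I\phi_I=1$ and $\int\phi_I=|I|$, the operator $P_N$ is a contraction on $L^1$ and $L^\infty$, hence on $L^3$. The sums are finite, so
\[
T_N(f_1,f_2):=P_N^*\,T(P_Nf_1,P_Nf_2)
\]
is elementary. Its kernel is $\Theta\widetilde K$, where
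\[
\Theta:=\chi_N\otimes\chi_N\otimes\chi_N,\qquad
\widetilde K:=\sum_{\bI}K_t(c_{\bI})\,\phi_{\bI},\qquad
\phi_{\bI}:=\phi_{I_0}\otimes\phi_{I_1}\otimes\phi_{I_2},
\]
and $\bI$ runs over the cells of sidelength $t$.

\subsection{Uniform kernel estimates}
We claim that
\begin{equation}\label{eq:unif}
\sup_N\|\Theta\widetilde K\|_{\CZ(\delta)}<\infty .
\end{equation}
If $\phi_{\bI}(\x)\ne0$, then $|\x-c_{\bI}|\le t$, and so $t+\dd(c_{\bI})\simeq t+\dd(\x)$. Thus \eqref{eq:Ktest} gives $|\widetilde K(\x)|\lesssim\dd(\x)^{-2n}$. Let $0<\dd(\x)\le\dd(\x')$ and $s:=|\x-\x'|$. Since $\sum_{\bI}\phi_{\bI}=1$, the second estimate in \eqref{eq:Ktest} gives
\begin{align*}
|\widetilde K(\x)-\widetilde K(\x')|
&\le\sum_{\bI}|K_t(c_{\bI})-K_t(\x)|\,|\phi_{\bI}(\x)-\phi_{\bI}(\x')|\\
&\lesssim\frac{(t+s)^\delta}{\dd(\x)^{2n+\delta}}\min\Big\{1,\frac st\Big\}
\lesssim\frac{s^\delta}{\dd(\x)^{2n+\delta}} .
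\end{align*}
Moreover, $|\Theta(\x)-\Theta(\x')|\lesssim(2^{-N}s)^\delta$, and this difference vanishes unless $\dd(\x)\le2^{N+1}$. It is therefore $O((s/\dd(\x))^\delta)$, and \eqref{eq:unif} follows.

\subsection{Proof of Theorem \ref{thm:app}}
We first show that
\begin{equation}\label{eq:norm}
\|T-T_N\|\to0 .
\end{equation}
Let $\eta>0$. Let $V_\w$ be the part of $U_\w$ formed by the shift terms with $k\le k_0$ and $Q\in\Q(N_0)$ and by the paraproduct terms with $I\in\Q(N_0)$. By Lemma \ref{lem:model} and Definition \ref{def:rep}, we can choose first $k_0$ and then $N_0$ so that $\|U_\w-V_\w\|\le\eta$ for all $\w$.

The form of $V_\w$ is a sum of boundedly many terms $a\prod_{j=0}^2\langle f_j,\hh_{I_j}\rangle$. The coefficients $a$ are bounded, and the cubes $I_j$ lie in a bounded set and have sidelength at least $2^{-N_0-k_0-1}$. All these bounds are independent of $\w$. Replacing $f_j$ by $P_Nf_j$ replaces each $\hh_I$ by $P_N^*\hh_I$. For large $N$, these two functions are bounded by $|I|^{-1/2}$ and agree except within distance $2t$ of the boundaries of the children of $I$. Hence $\|P_N^*\hh_I-\hh_I\|_{L^{3/2}}\to0$, uniformly over the cubes that occur. It follows that
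\[
\sup_\w\|V_\w-P_N^*V_\w(P_N\cdot,P_N\cdot)\|\to0 .
\]
Apply the representation to $(f_j)$ and to $(P_Nf_j)$ and subtract. Since $P_N$ is a contraction, we get $\limsup_N\|T-T_N\|\le2C_0\eta$. This proves \eqref{eq:norm}.

Now apply Lemma \ref{lem:ker} to $S=T-T_N$. By \eqref{eq:unif}, $B$ can be taken independent of $N$, and clearly $\nu_S\le\|S\|$. In \eqref{eq:ker1}, let $N\to\infty$ and then $\theta\to0$. This shows that $\sup\kappa\to0$. By \eqref{eq:ker2}, $\|K_S\|_{\CZ(\delta/2)}\to0$. Together with \eqref{eq:norm}, this is (f). \qed

\section{Weighted and endpoint compactness}\label{sec:cpt}

\subsection{The target spaces}

\begin{lemma}\label{lem:Y}
For every admissible triple, $\Y$ is complete and contains $\Cc$. If $\Y=\BMO_\lambda(w^\infty)$, then $\CMO_\lambda(w^\infty)$ is a closed subspace containing $\Cc$.
\end{lemma}

\begin{proof}
Since $w\in L^p_{\loc}$, only the case $\Y=\BMO_\lambda(w^\infty)$ needs an argument. The functional $\Osc_\lambda(\cdot;Q)^\lambda$ is subadditive. By \eqref{eq:W}, so is $\|\cdot\|_\Y^\lambda$, and $\CMO_\lambda(w^\infty)$ is closed.

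Normalize $g\in\Y$ so that $0$ is an optimal constant in $\Osc_\lambda(g;\I)$. If $Q\supset\I$ and $c$ is optimal for $Q$, then $|c|^\lambda\le\int_\I|g|^\lambda+\int_Q|g-c|^\lambda$. Hence $\int_Q|g|^\lambda\le C_Q\|g\|_\Y^\lambda$. If $\sum_j\|g_j\|_\Y^\lambda<\infty$, the normalized series $\sum_jg_j$ therefore converges in $L^\lambda_{\loc}$, and \eqref{eq:W} gives $\|\sum_{j>m}g_j\|_\Y^\lambda\le\sum_{j>m}\|g_j\|_\Y^\lambda$. So $\Y$ is complete.

Let $g\in\Cc$ be supported in a cube $Q_0$. Only cubes $Q$ that meet $Q_0$ contribute to \eqref{eq:W}. If $\ell(Q)\le\ell(Q_0)$, then $W(Q)\Osc_\lambda(g;Q)\le C_gW(3Q_0)\ell(Q)$. Otherwise $3Q\supset Q_0$, and the $A_{(\infty,\infty)}$ condition on $3Q$ gives
\[
W(Q)\,\Osc_\lambda(g;Q)\lesssim\frac{|Q|^2}{\int_{Q_0}w_1^{-1}\int_{Q_0}w_2^{-1}}\,|Q|^{-\frac1\lambda}\|g\|_{L^\lambda}.
\]
Since $\lambda<1/2$, we conclude that $g\in\CMO_\lambda(w^\infty)$.
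\end{proof}

\subsection{Proof of Theorem \ref{thm:cpt}}
Fix an admissible triple. Since $w_i^{-1}\in L^{p_i'}_{\loc}$, every $\varphi\in\Cc$ defines a bounded functional on $\X_i$. So an elementary operator $S$ is bounded from $\X_1\times\X_2$ into a finite-dimensional subspace of $\Y$, and is therefore compact. By dominated convergence,
\begin{equation}\label{eq:dom}
S(f_1^m,f_2^m)\to S(f_1,f_2)\text{ in }\Y
\quad\text{if }f_i\in\X_i,\ |f_i^m|\le|f_i|,\ f_i^m\to f_i\text{ a.e.}
\end{equation}
Truncating $f_1$ and $f_2$, we see that for elementary $S$ the bound \eqref{eq:bdd} holds on all of $\X_1\times\X_2$.

Let $T_N$ be as in (f). By \eqref{eq:bdd} with $\alpha=\delta/2$ and $S=T_N-T_{N'}$, the sequence $T_N$ is Cauchy in the quasi-norm of bilinear operators $\X_1\times\X_2\to\Y$. As $\Y$ is complete, it has a limit $\overline T$. The image of a bounded set under $\overline T$ is uniformly approximated by totally bounded sets, so $\overline T$ is compact. By \eqref{eq:bdd} with $S=T-T_N$, the operators $\overline T$ and $T$ agree when $f_i\in L_c^\infty\cap\X_i$.

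This proves (c)$'$ and (d)$'$, which contain (c) and (d). The values of $\overline T$ lie in the closure of $\Cc$ in $\Y$, so Lemma \ref{lem:Y} gives (e)$'$. If $p_1=p_2=\infty$ and $w_1=w_2=1$, then $\Y=\BMO$ by Theorem \ref{thm:bmo} and that closure is $\CMO$. This gives (e). \qed

\medskip
Property \eqref{eq:dom} passes to the limit $\overline T$. Thus $\overline T$ is the usual extension of $T$, obtained by truncating the arguments.

\section{Necessity of hypotheses (H1)--(H3)}\label{sec:nec}

It remains to prove Theorem \ref{thm:nec}.

\subsection{Compactness implies local testing}
Each of the six compactness conditions implies one of the following:
\begin{itemize}
\item[(i)] $T$ is compact from $L^{2p}\times L^{2p}$ to $L^{p,\infty}$, where $p=1$ or $p=1/2$;
\item[(ii)] $T$ is compact from $L^\infty\times L^\infty$ to $\CMO_\lambda(w^\infty)$ with $w=1$.
\end{itemize}
For (e), this follows from $\Osc_\lambda\le\Osc_1$ and Theorem \ref{thm:bmo}. In case (i) we use Kolmogorov's inequality
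\begin{equation}\label{eq:kol}
\langle|g|^\lambda\rangle_Q^{1/\lambda}\lesssim|Q|^{-1/p}\|g\one_Q\|_{L^{p,\infty}} .
\end{equation}

\emph{Step 1: $\nu_T$ is bounded.} Let $|f_1|,|f_2|\le\one_Q$ and $g:=T(f_1,f_2)$. Then $\Osc_\lambda(g;P)\lesssim1$ for every cube $P$. In case (ii) this is clear. In case (i) it follows from Lemma \ref{lem:tail} with $A=3$ and from \eqref{eq:kol} applied to $T(f_1\one_{3P},f_2\one_{3P})$ on $P$. By Theorem \ref{thm:bmo}, also $\Osc_2(g;P)\lesssim1$.

The size estimate gives
\begin{equation}\label{eq:dec}
|g(x)|\lesssim\big(\ell(Q)/|x-c_Q|\big)^{2n}\quad\text{for a.e. }x\notin2Q .
\end{equation}
Let $A\ge4$ and $s\in\{\lambda,2\}$. Averaging over $AQ\setminus\frac A2Q$, we obtain $|c|^s\lesssim\langle|g-c|^s\rangle_{AQ}+A^{-2ns}$ for every constant $c$. Therefore
\begin{equation}\label{eq:loc}
\langle|g|^s\rangle_{2Q}\lesssim A^n\,\Osc_s(g;AQ)^s+A^{-2ns}.
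\end{equation}
With $s=2$ and $A=4$, this and \eqref{eq:dec} yield
\begin{equation}\label{eq:L2}
\|g\|_{L^2}\lesssim|Q|^{\frac12}.
\end{equation}
Since $\nu_T(Q)$ is the supremum of $\langle|g|\rangle_Q$ over all such $g$, it is bounded.

\emph{Step 2: $\nu_T$ vanishes at infinity.} H\"older's inequality and \eqref{eq:L2} give $\langle|g|\rangle_Q\lesssim\langle|g|^\lambda\rangle_Q^{1/(2-\lambda)}$. Let $Q_j\to\infty$, and let $g_j$ be a function as in Step 1 for the cube $Q_j$. It suffices to show that $\langle|g_j|^\lambda\rangle_{Q_j}\to0$ along a subsequence.

In case (ii), we may assume that $g_j$ converges to some $g$ in the target space. For each fixed $A$, \eqref{eq:W} gives
\[
\Osc_\lambda(g_j;AQ_j)^\lambda\le\sup_P\Osc_\lambda(g_j-g;P)^\lambda+\Osc_\lambda(g;AQ_j)^\lambda\to0 .
\]
Use \eqref{eq:loc} with $s=\lambda$, and then let $A\to\infty$.

In case (i), we may assume that $u_j:=|Q_j|^{-1/p}g_j$ converges to some $u$ in $L^{p,\infty}$, and that $|Q_j|$ either tends to $\infty$ or is bounded. By \eqref{eq:kol}, we need to show that $\|u_j\one_{Q_j}\|_{L^{p,\infty}}\to0$.

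If $|Q_j|\to\infty$, then $\|u_j\|_{L^2}\to0$ by \eqref{eq:L2}. Hence $u=0$, and we are done. If $|Q_j|$ is bounded, then $Q_j\to\infty$ forces $|Q_j\cap P|\to0$ for every cube $P$. Each $u_m$ lies in $L^2$, so for fixed $m$,
\[
\|u_m\one_{Q_j}\|_{L^{p,\infty}}\le|Q_j|^{\frac1p-\frac12}\|u_m\one_{Q_j}\|_{L^2}\to0\quad\text{as }j\to\infty .
\]
Thus $\limsup_j\|u_j\one_{Q_j}\|_{L^{p,\infty}}\lesssim\|u-u_m\|_{L^{p,\infty}}$, which is arbitrarily small. This proves (g).

\subsection{Local testing implies the hypotheses}
Assume (g). Then (H2) holds with $F=\nu_T$.

For (H1), apply Lemma \ref{lem:ker} to $T$. If $\x$ leaves every compact subset of $\R^{3n}\setminus\Delta$, then $Q_\x\to\infty$. Since $\theta$ is arbitrary in \eqref{eq:ker1}, we get $\kappa\in\F$. The neighbors of $\x$ leave every compact subset together with $\x$. Hence
\[
F(\x):=C\sup\{\kappa(\x')^{1/2}:\x'=\x\text{ or }\x'\text{ is a neighbor of }\x\}
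\]
also belongs to $\F$. By \eqref{eq:ker2} and $\kappa\lesssim\kappa^{1/2}$, the kernel $K$ satisfies Definition \ref{def:ker} with this $F$ and exponent $\delta/2$.

For (H3), Lemma \ref{lem:tail} gives, for every $A\ge3$,
\[
\Osc_1(T(1,1);Q)\le\langle|T(\one_{AQ},\one_{AQ})|\rangle_Q+CA^{-\delta}\le A^n\nu_T(AQ)+CA^{-\delta}.
\]
So $\Osc_1(T(1,1);\cdot)\in\F_0$, and $T(1,1)\in\CMO$ by Theorem \ref{thm:bmo}. The same argument applies to the transposes, because $\nu_{T^{*1}}=\nu_{T^{*2}}=\nu_T$. This completes the proof of Theorem \ref{thm:nec}, and hence of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{AMV} E. Airta, H. Martikainen, and E. Vuorinen, \emph{Modern singular integral theory with mild kernel regularity}, arXiv:2006.05807.

\bibitem{BLOT} \'A. B\'enyi, G. Li, T. Oh, and R. H. Torres, \emph{Compact $T(1)$ theorem \`a la Stein}, arXiv:2405.08416.

\bibitem{BCR} G. Beylkin, R. Coifman, and V. Rokhlin, \emph{Fast wavelet transforms and numerical algorithms I}, Comm. Pure Appl. Math. \textbf{44} (1991), 141--183.

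\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On the existence of certain singular integrals}, Acta Math. \textbf{88} (1952), 85--139.

\bibitem{CLSY} M. Cao, H. Liu, Z. Si, and K. Yabuta, \emph{A characterization of compactness via bilinear $T1$ theorem}, arXiv:2404.14013.

\bibitem{CJ} M. Christ and J.-L. Journ\'e, \emph{Polynomial growth estimates for multilinear singular integral operators}, Acta Math. \textbf{159} (1987), 51--80.

\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{On commutators of singular integrals and bilinear singular integrals}, Trans. Amer. Math. Soc. \textbf{212} (1975), 315--331.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Extensions of Hardy spaces and their use in analysis}, Bull. Amer. Math. Soc. \textbf{83} (1977), 569--645.

\bibitem{DJ} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for generalized Calder\'on--Zygmund operators}, Ann. of Math. (2) \textbf{120} (1984), 371--397.

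\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{Fig} T. Figiel, \emph{Singular integral operators: a martingale approach}, in: Geometry of Banach spaces (Strobl, 1989), Cambridge Univ. Press, 1990, 95--110.

\bibitem{FGW} A. Fragkos, A. W. Green, and B. D. Wick, \emph{Multilinear wavelet compact $T(1)$ theorem}, arXiv:2312.09185.

\bibitem{GT} L. Grafakos and R. H. Torres, \emph{Multilinear Calder\'on--Zygmund theory}, Adv. Math. \textbf{165} (2002), 124--164.

\bibitem{GH} A. Grau de la Herr\'an and T. Hyt\"onen, \emph{Dyadic representation and boundedness of non-homogeneous Calder\'on--Zygmund operators with mild kernel regularity}, arXiv:1612.05133.

\bibitem{Hyt} T. Hyt\"onen, \emph{The sharp weighted bound for general Calder\'on--Zygmund operators}, Ann. of Math. (2) \textbf{175} (2012), 1473--1506.

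\bibitem{HL} T. Hyt\"onen and S. Lappas, \emph{Extrapolation of compactness on weighted spaces}, arXiv:2003.01606.

\bibitem{LOPTT} A. K. Lerner, S. Ombrosi, C. P\'erez, R. H. Torres, and R. Trujillo-Gonz\'alez, \emph{New maximal functions and multiple weights for the multilinear Calder\'on--Zygmund theory}, Adv. Math. \textbf{220} (2009), 1222--1264.

\bibitem{Li} J. Li, \emph{Compactness of bilinear singular integral with mild kernel regularity}, arXiv:2604.26299.

\bibitem{LMMOV} K. Li, J. M. Martell, H. Martikainen, S. Ombrosi, and E. Vuorinen, \emph{End-point estimates, extrapolation for multilinear Muckenhoupt classes, and applications}, Trans. Amer. Math. Soc. \textbf{374} (2021), 97--135.

\bibitem{LMOV} K. Li, H. Martikainen, Y. Ou, and E. Vuorinen, \emph{Bilinear representation theorem}, Trans. Amer. Math. Soc. \textbf{371} (2019), 4193--4214.

\bibitem{MS} M. Mitkovski and C. B. Stockdale, \emph{On the $T1$ theorem for compactness of Calder\'on--Zygmund operators}, arXiv:2309.15819.

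\bibitem{NTV} F. Nazarov, S. Treil, and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. \textbf{190} (2003), 151--239.

\bibitem{Nie} Z. Nieraeth, \emph{Quantitative estimates and extrapolation for multilinear weight classes}, Math. Ann. \textbf{375} (2019), 453--507.

\bibitem{OV} J.-F. Olsen and P. Villarroya, \emph{Endpoint estimates for compact Calder\'on--Zygmund operators}, arXiv:1512.05501.

\bibitem{PPV} K.-M. Perfekt, S. Pott, and P. Villarroya, \emph{Endpoint compactness of singular integrals and perturbations of the Cauchy integral}, arXiv:1707.03288.

\bibitem{SVW} C. B. Stockdale, P. Villarroya, and B. D. Wick, \emph{Sparse domination results for compactness on weighted spaces}, arXiv:1912.10290.

\bibitem{SW} C. B. Stockdale and C. Waters, \emph{On the compactness of bi-parameter singular integrals}, arXiv:2601.05454.

\bibitem{Str} J.-O. Str\"omberg, \emph{Bounded mean oscillation with Orlicz norms and duality of Hardy spaces}, Indiana Univ. Math. J. \textbf{28} (1979), 511--544.

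\bibitem{Uch} A. Uchiyama, \emph{On the compactness of operators of Hankel type}, T\^ohoku Math. J. (2) \textbf{30} (1978), 163--171.

\bibitem{Vil} P. Villarroya, \emph{A characterization of compactness for singular integrals}, J. Math. Pures Appl. (9) \textbf{104} (2015), 485--532.

\end{thebibliography}

\end{document}
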